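\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\TSG}{\mathrm{TSG}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title[Symmetry groups of generalized Petersen graphs]{A short classification of the topological symmetry groups of generalized Petersen graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez, Flapan, Hunnell, Hutchens, Lawrence, Lewis, Price, and Vanderpool classified the topological symmetry groups of embeddings in $S^3$ of the generalized Petersen graphs, apart from $P(12,5)$ and $P(24,5)$. We give a short proof of their classification which needs no computer calculation. A single theorem about $3$-connected cubic graphs passes from a group of symmetries to its subgroups, so that embeddings are needed only for the maximal groups. The proof determines the subgroups of the automorphism group that occur, and not just their isomorphism types.
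\end{abstract}

\maketitle

\section{Introduction}

A flexible molecule can have symmetries that no rigid motion accounts for. Simon \cite{Simon} recorded such symmetries by a group of automorphisms of the molecular graph. Throughout, graphs are simple, embeddings are tame, and homeomorphisms may be taken to be piecewise linear.

\begin{definition}
Let $\Gamma$ be an embedding of a graph $\gamma$ in $S^3$. The automorphisms of $\gamma$ induced by homeomorphisms of $(S^3,\Gamma)$ form the \emph{topological symmetry group} $\TSG(\Gamma)$. Those induced by orientation preserving homeomorphisms form $\TSG_+(\Gamma)$. A subgroup of $\Aut(\gamma)$ is \emph{realizable} if it equals some $\TSG(\Gamma)$, and \emph{positively realizable} if it equals some $\TSG_+(\Gamma)$.
\end{definition}

Both properties are invariant under conjugation in $\Aut(\gamma)$.

For $1\le k<n/2$, the \emph{generalized Petersen graph} $P(n,k)$ has vertices $u_j,v_j$ with $j\in\Z_n$, \emph{outer edges} $u_ju_{j+1}$, \emph{inner edges} $v_jv_{j+k}$, and \emph{spokes} $u_jv_j$. It is cubic and $3$-connected. The index maps $\rho\colon j\mapsto j+1$ and $\sigma\colon j\mapsto -j$ generate a dihedral group $D_n$ of automorphisms, of order $2n$. When $k^2\equiv\pm1\pmod n$ there is also the automorphism
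\[\alpha\colon\quad u_j\mapsto v_{kj},\qquad v_j\mapsto u_{kj}.\]
Let $B(n,k)$ be $\langle\rho,\sigma,\alpha\rangle$ in this case, and $D_n$ otherwise. Frucht, Graver, and Watkins \cite{FGW} showed that $B(n,k)$ is the stabilizer of the set of spokes, and that it is all of $\Aut(P(n,k))$ with seven exceptions. The exceptions are $(4,1)$, $(5,2)$, $(8,3)$, $(10,2)$, $(10,3)$, $(12,5)$, $(24,5)$, and the first five have automorphism groups of orders $48$, $120$, $96$, $120$, $240$.

We prove the following classification, due to \'Alvarez et al.\ \cite{A}. Their paper quotes part (4) from Chambers et al.\ \cite{C}; we prove that part as well.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For every $(n,k)$, all subgroups of $B(n,k)$ are realizable. If $k^2\not\equiv-1\pmod n$, all are positively realizable. If $k^2\equiv-1\pmod n$, the positively realizable ones are the subgroups of $D_n$ and, when $n$ is even, the groups $\langle\rho^m\alpha\rangle\cong\Z_4$ with $m$ odd.
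\item For $P(4,1)$, $P(8,3)$, and $P(10,2)$, every group of automorphisms is realizable and positively realizable.
\item For $P(10,3)$, every group of automorphisms is realizable. Up to isomorphism, the positively realizable groups are the subgroups of $A_5\times\Z_2$ and of $D_4$.
\item For $P(5,2)$, up to isomorphism, the realizable groups are the subgroups of $\Z_5\rtimes\Z_4$ and of $D_3$. The positively realizable groups are the subgroups of $D_5$ and of $D_3$.
\end{enumerate}
\end{theorem}

Most of \cite{A} is spent constructing embeddings for individual groups and showing that they have no further symmetry. The available general tool, the Subgroup Theorem of Flapan, Mellor, and Naimi \cite{FMN}, concerns only $\TSG_+$. In the form used in \cite{A} it also requires an edge that no non-trivial symmetry fixes pointwise, and the most symmetric embeddings of the exceptional graphs have no such edge. Our Theorem~\ref{subgroup} removes this requirement for cubic graphs and allows orientation reversing symmetries. After that we never have to compute the symmetry group of a particular embedding. The negative results, other than for $P(5,2)$, come from three elementary facts about $\SO(4)$.

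Several ingredients are borrowed. Marking orbits of edges by local knots comes from \cite{FNPT,FMN}, and Lemma~\ref{extend} is a form of the Edge Embedding Lemma of \cite{FMN2}. Tangling the edges at a vertex to give them a cyclic order is done in \cite{A}; our tangle is of the kind used by Kinoshita \cite{K} to prescribe the knots in a $\theta$-curve. The embeddings on two linked circles, on regular polyhedra, and in the $4$-simplex all appear in \cite{A}, as do the isometries that we use for $\Z_4$ and $D_4$ and the first two obstructions in Lemma~\ref{obstruct}. For the classical descriptions of the exceptional graphs, see Coxeter \cite{Cox}.

We use the following three results. The first is \cite[Proposition 3]{FNPT}, combined with the fact that smooth finite group actions on $S^3$ are conjugate to orthogonal ones \cite{DL}. It is used in \cite{A} too.

\begin{theorem}[Rigidity]\label{rigid}
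If $\Gamma$ is an embedding of a $3$-connected graph $\gamma$ and $H\le\TSG_+(\Gamma)$, then $\gamma$ has an embedding on which $H$ is induced by an isomorphic subgroup of $\SO(4)$.
\end{theorem}

\begin{theorem}[Schubert \cite{Sch}]
An oriented knot is a connected sum of prime oriented knots, uniquely up to order.
\end{theorem}

\begin{theorem}[Trotter \cite{T}]
If $p,q,r>1$ are distinct odd integers, then the $(p,q,r)$ pretzel knot is not invertible.
\end{theorem}

We call these knots \emph{Trotter knots}. Their standard genus one Seifert surfaces have definite symmetrized Seifert form of determinant $pq+qr+rp$. So a Trotter knot is prime and has signature $\pm2$. Hence the knot, its reverse, its mirror image, and its reversed mirror image are four different oriented knots. The determinants are unbounded, and a knot is never a summand of a knot with smaller determinant.

\section{Groups of isometries}

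Recall that the fixed set in $S^3$ of a non-trivial element of $\SO(4)$ is empty or a great circle.

\begin{lemma}\label{obstruct}
Let $H\le\TSG_+(\Gamma)$, where $\Gamma$ is $3$-connected and cubic.
\begin{enumerate}
\item[(a)] Only the identity of $H$ fixes a vertex and its three neighbors.
\item[(b)] No element of $H$ of order $4$ reverses an edge.
\item[(c)] Let $a,x\in H$. If $a$ has order $4$, normalizes $\langle x\rangle$, and satisfies $a^2xa^{-2}=x^{-1}$, then $x^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{rigid} we may assume that $H\le\SO(4)$. An element fixing both ends of an edge then fixes the edge pointwise. A circle cannot contain three edges at a vertex, which gives (a).

If $a$ has order $4$ and reverses an edge, then $\fix(a)$ is a circle, and so equals $\fix(a^2)$. But $a^2$ fixes the ends of the edge and $a$ does not. This gives (b).

For (c), suppose that $x^2\ne1$. Then $x$ has an eigenvector $y\in\mathbb C^4$ with a non-real eigenvalue $\lambda$. The element $a$ permutes the eigenspaces of $x$, and $a^2y$ has eigenvalue $\lambda^{-1}\neq\lambda$. Thus $y,ay,a^2y,a^3y$ lie in four different eigenspaces and form a basis. Since $a$ permutes this basis cyclically, $\det a=-1$, a contradiction.
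\end{proof}

Let $H\le\Aut(\gamma)$ act linearly on the edges of $\gamma$. Its \emph{singular set} $\Sigma$ consists of the points of $\gamma$ fixed by some non-trivial element.

\begin{lemma}\label{extend}
Identify $H$ with a subgroup of $\SO(4)$, and suppose that $\Sigma$ has an equivariant embedding in $S^3$ with geodesic edges. Then $H\le\TSG_+(\Gamma)$ for some embedding $\Gamma$ of $\gamma$.
\end{lemma}

\begin{proof}
Subdivide each edge at its midpoint. Now $\Sigma$ is a subgraph, and $H$ permutes the remaining vertices and edges freely. Let $F\subset S^3$ be the union of the fixed circles of the non-trivial elements of $H$. It contains the image of $\Sigma$, and $S^3-F$ is connected and covers the $3$-manifold $M=(S^3-F)/H$. Send the orbits of the remaining vertices equivariantly to distinct orbits in $S^3-F$. For one remaining edge from each orbit, join its ends by a piecewise geodesic path with interior in $S^3-F$. By general position, we may assume that these interiors project to disjoint embedded arcs in $M$ which miss the images of the vertices. The translates of the paths complete an $H$-invariant embedding.
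\end{proof}

\section{Realizability of subgroups}

In this section $\Gamma$ is an embedding of a $3$-connected cubic graph $\gamma$. Let $\Sym(\Gamma)\le\Aut(\gamma)\times\{\pm1\}$ consist of the pairs (induced automorphism, degree) of the homeomorphisms of $(S^3,\Gamma)$. For $H\le\Sym(\Gamma)$, let $H_+$ be the subgroup of elements of degree $1$. Thus $\Sym(\Gamma)$ projects onto $\TSG(\Gamma)$, and $\Sym(\Gamma)_+=\TSG_+(\Gamma)$.

\begin{theorem}\label{subgroup}
Let $H\le\Sym(\Gamma)$. Suppose that $H=H_+$, or that the stabilizer in $H_+$ of some vertex does not have order $3$. Then $H=\Sym(\Gamma')$ for some embedding $\Gamma'$ of $\gamma$.
\end{theorem}

A \emph{flag} is a directed edge together with an orientation of $S^3$. Each edge has four flags, and $\Aut(\gamma)\times\{\pm1\}$ acts on the set of flags.

\begin{lemma}\label{flags}
Let $H\le\Sym(\Gamma)$. There is an embedding $\Gamma'$ such that $\Sym(\Gamma')$ contains $H$ and has the same orbits on flags as $H$. It is obtained by tying in the edges of $\Gamma$ knots whose determinants exceed those of all cycles of $\Gamma$.
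\end{lemma}

\begin{proof}
Choose an oriented Trotter knot $J_O$ for each $H$-orbit $O$ of flags, with determinants that are distinct and exceed those of all cycles of $\Gamma$. For each $O$ and each flag in $O$, tie $J_O$ in the edge of that flag, using the direction and the ambient orientation that the flag specifies. Call the result $\Gamma'$. The four knots tied in an edge $f$ lie in a small ball $W_f$, and these balls are disjoint.

A homeomorphism of $(S^3,\Gamma)$ inducing an element of $H$ takes $\Gamma'$ to a copy of $\Gamma$ with the same knots tied in the same edges. Local knots can be slid along an edge and through one another, so $H\le\Sym(\Gamma')$.

Say that a flag $x$ on an edge $e$ \emph{carries} $J$ if some ball $W$ meets $\Gamma'$ in a single arc, interior to $e$, whose knot type with respect to $x$ is $J$. This relation is preserved by $\Sym(\Gamma')$. So it suffices to show that only flags in $O$ carry $J_O$.

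Suppose that $x$ carries $J_O$ in the ball $W$. Make $\partial W$ transverse to $\partial W_f$ for all $f\ne e$, and let $c$ be a circle of $\partial W\cap\partial W_f$. By $3$-connectivity, some cycle contains $e$ but not $f$. It has linking number $0$ with $c$, since $c$ bounds a disk in $\partial W_f$. Hence $c$ does not separate the two points of $\Gamma'$ in $\partial W$. Symmetrically, $c$ does not separate those in $\partial W_f$. Thus $c$ bounds a disk missing $\Gamma'$ in each sphere. As $\Gamma'$ is connected, its complement is irreducible, so innermost disk isotopies of $W$ fixing $\Gamma'$ remove all such circles. Then $W$ is disjoint from every $W_f$ with $f\ne e$, because the two balls meet different edges and both miss the vertices.

Now untie the knots in these $W_f$. A cycle through $e$ still has $J_O$ as a summand, and it is the sum of a cycle of $\Gamma$ and the four knots tied in $e$. By Schubert's theorem, $J_O$ is one of those four, read with respect to $x$. Three of them are reverses, mirror images, or reversed mirror images of chosen knots, and so differ from $J_O$. The fourth is $J_{Hx}$. Hence $O=Hx$.
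\end{proof}

\begin{proof}[Proof of Theorem~\ref{subgroup}]
Take $\Gamma'$ as in Lemma~\ref{flags}, and let $K=\Sym(\Gamma')$. Since the orbits agree, the stabilizers of any flag $x$ satisfy $[K_x:H_x]=[K:H]$. By Lemma~\ref{obstruct}(a), the stabilizer in $K_+$ of a vertex embeds in the group $S_3$ of permutations of the edges at that vertex. In particular $|K_x|\le2$. So if $K\ne H$, then $|K_x|=2$ and $|H_x|=1$ for all $x$, and therefore
\begin{equation}\tag{$*$}
\begin{gathered}
[K:H]=2,\text{ and every vertex has stabilizer}\\
S_3\text{ in }K_+\text{ and }\Z_3\text{ in }H_+.
\end{gathered}
\end{equation}
This proves the theorem unless $H=H_+$ and every vertex stabilizer in $H$ has order $3$. In that case we alter $\Gamma$ at its vertices before applying Lemma~\ref{flags}.

Let $J$ be a Trotter knot whose determinant exceeds those of all cycles of $\Gamma$. Deleting the top and bottom closing arcs from its pretzel diagram leaves a $2$-string tangle. Each string runs once through each column of twists, so neither crosses itself. Add one crossing between the two top ends, so that each string ends on the side where it began. We obtain a tangle $T$ with unknotted strings and closure $J$.

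Let $\ell_0,\ell_1,\ell_2$ be equally spaced radii in the equatorial disk of the unit ball. Join the point at distance $1/3$ from the center on $\ell_0$ to the point at distance $2/3$ on $\ell_1$ by a segment. A thin ball around this segment meets the radii in two parallel strands, and is disjoint from its images under rotation by $\pm2\pi/3$. Replace the strands by $T$, with its top toward the center, and do the same in the two rotated balls. The result is a tripod $Y$ invariant under the rotation. The path in $Y$ from the end of $\ell_s$ to the end of $\ell_{s+1}$ uses both strings of one copy of $T$ and one string of each other copy. So it has knot type $J$, for a suitable orientation of $J$ independent of $s\in\Z_3$.

Since each vertex stabilizer is $\Z_3$, we can choose cyclic orders of the edges at the vertices which are preserved by $H$. Replace a small ball around each vertex by the ball containing $Y$, matching orientations and cyclic orders, to get an embedding $\Gamma_1$. Each element of $H$ is induced by a homeomorphism of $(S^3,\Gamma)$ that permutes these balls. An orientation preserving homeomorphism of a sphere with three marked points is determined up to isotopy by its permutation of those points. By the rotational symmetry of $Y$, we can therefore redefine the homeomorphism inside the balls so that it preserves $\Gamma_1$. Hence $H\le\Sym(\Gamma_1)$.

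Apply Lemma~\ref{flags} to $\Gamma_1$, and again write $K=\Sym(\Gamma')$. Then $K=K_+$, since $K$ has the same orbits on flags as $H$. Say that a directed cycle $C$ \emph{turns left} at a vertex if it leaves by the successor of the edge on which it arrives, and \emph{turns right} otherwise. Let $L(C)$ and $R(C)$ count these turns. A left turn contributes a summand $J$ to $C$, and a right turn contributes its reverse. By the choice of determinants, $C$ has exactly $L(C)$ summands $J$ in $\Gamma'$. Thus $L(gC)=L(C)$ for all $g\in K$.

Suppose that $g\in K-H$. By $(*)$, for each vertex $v$ we can write $g=ht$, where $h\in H$ and $t$ transposes two edges at $v$. So $g$ interchanges left and right turns everywhere, and $R(C)=L(gC)=L(C)$ for every $C$. But now walk along the graph, always turning left, until a vertex is repeated. This produces a cycle with $R(C)\le1$ and $L(C)\ge2$, a contradiction. Hence $K=H$.
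\end{proof}

\begin{corollary}\label{cor}
Let $\Gamma$ be an embedding of a $3$-connected cubic graph.
\begin{enumerate}
\item[(a)] Every subgroup of $\TSG_+(\Gamma)$ is realizable and positively realizable.
\item[(b)] Suppose that $H\le\mathrm O(4)$ leaves $\Gamma$ invariant and acts faithfully on its vertices. If the stabilizer in $H\cap\SO(4)$ of some vertex does not have order $3$, then $H$ is realizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{subgroup}, in (b) to the group of pairs $(h,\det h)$.
\end{proof}

From now on, edges are shortest geodesic arcs unless otherwise specified.

\section{Realizability of $D_n$ and its subgroups}

Regard $S^3$ as the unit sphere in $\mathbb C^2$, and write $\zeta^s=e^{2\pi is/n}$ for real $s$.

\begin{theorem}\label{dihedral}
For every $P(n,k)$, each subgroup of $D_n$ is realizable and positively realizable.
\end{theorem}

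\begin{proof}
Put $u_j=(\zeta^j,0)$ and $v_j=(\zeta^j,1)/\sqrt2$, and embed the inner edge $v_jv_{j+k}$ as
\[t\mapsto(\zeta^{j+kt},e^{2\pi it})/\sqrt2,\qquad 0\le t\le1.\]
An interior point of such an edge determines $t$ and then $j$. The other edges meet the torus $|z|=|w|$ only in the points $v_j$. So this is an embedding. The elements $(z,w)\mapsto(\zeta z,w)$ and $(z,w)\mapsto(\bar z,\bar w)$ of $\SO(4)$ preserve it and induce $\rho$ and $\sigma$. Apply Corollary~\ref{cor}(a).
\end{proof}

\section{The cases $k^2\equiv\pm1\pmod n$}

\begin{theorem}\label{circles}
If $k^2\equiv\pm1\pmod n$, every subgroup of $B(n,k)$ is realizable. If $k^2\equiv1\pmod n$, every subgroup is also positively realizable.
\end{theorem}

\begin{proof}
Put $u_j=(\zeta^j,0)$ and $v_j=(0,\zeta^{kj})$. The ends of an outer or inner edge are consecutive vertices on one of the two coordinate circles. The spokes are disjoint segments in the join of these circles. So we have an embedding. The isometries $(z,w)\mapsto(\zeta z,\zeta^kw)$ and $(z,w)\mapsto(\bar z,\bar w)$ induce $\rho$ and $\sigma$.

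If $k^2\equiv1$, then $(z,w)\mapsto(w,z)$ induces $\alpha$. All three isometries lie in $\SO(4)$, so Corollary~\ref{cor}(a) applies. If $k^2\equiv-1$, then $(z,w)\mapsto(w,\bar z)$ induces $\alpha$. The action is faithful because the vertices span $\mathbb R^4$, and vertex stabilizers in $B(n,k)$ have order $2$. So Corollary~\ref{cor}(b) applies to every subgroup.
\end{proof}

\begin{theorem}\label{minus}
Let $k^2\equiv-1\pmod n$, and let $H\le B(n,k)$ with $H\not\le D_n$. Then $H$ is positively realizable if and only if $n$ is even and $H=\langle\rho^m\alpha\rangle$ with $m$ odd.
\end{theorem}

\begin{proof}
Here $\alpha^2=\sigma$ and $B(n,k)=\langle\rho\rangle\rtimes\langle\alpha\rangle$. Hence $H=\langle x,a\rangle$, where $\langle x\rangle=H\cap\langle\rho\rangle$ and $a=\rho^m\alpha$ for some $m$. The element $a$ interchanges the letters $u,v$ and acts on indices by $j\mapsto kj+m$. Its square is the reflection $j\mapsto(k+1)m-j$, so $a$ has order $4$.

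Suppose that $H$ is positively realizable. By Lemma~\ref{obstruct}(b), $a$ preserves no spoke, so $(1-k)j\equiv m\pmod n$ has no solution. Since $\gcd(k-1,n)$ divides $(k^2+1)-(k^2-1)=2$, this forces $n$ to be even and $m$ to be odd. By Lemma~\ref{obstruct}(c), $x$ is $1$ or $\rho^{n/2}$. Now $n/2$ is odd because $4\nmid k^2+1$. So $x=\rho^{n/2}$ would put $\rho^{m+n/2}\alpha$ in $H$ with an even exponent, which we have just excluded. Thus $H=\langle a\rangle$.

Conversely, let $n$ be even and $m$ odd, so that $k$ is odd too. Then $a$ interchanges the inner and outer cycles and changes the parity of indices, so it fixes no point. The reflection $a^2$ preserves parity, so it reverses no edge. Hence the singular set of $\langle a\rangle$ consists of the two spokes $e$ and $ae$ fixed by $a^2$. Let $a$ act on $S^3$ by $(z,w)\mapsto(iz,-w)$. Send $e$ to the arc
\[E=\{(0,e^{it}):|t|\le1\}\]
and $ae$ to $-E$. This is equivariant, so Lemma~\ref{extend} and Corollary~\ref{cor}(a) apply.
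\end{proof}

Theorems~\ref{dihedral}, \ref{circles}, and \ref{minus} prove Theorem~\ref{main}(1).

\section{The exceptional cases $P(4,1)$, $P(8,3)$, and $P(10,2)$}

\begin{theorem}\label{three}
Each of these graphs has an embedding whose full automorphism group is induced by elements of $\SO(4)$.
\end{theorem}

\begin{proof}
The graphs $P(4,1)$ and $P(10,2)$ are the $1$-skeleta of the cube and the dodecahedron. Project them radially to the equator $S^2\subset S^3$. The symmetry groups of these solids in $\mathrm O(3)$ have orders $48$ and $120$, so they induce all automorphisms. Each symmetry $A$ extends to $A\oplus\det A\in\SO(4)$.

For $P(8,3)$, regard $S^3$ as the unit quaternions. Let $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ and $\omega=(\qi+\qj+\qk)/\sqrt3$, so that $\omega^2=-1$. Take $Q\cup Q\omega$ as vertices, and join two of them when their inner product is $1/\sqrt3$. This joins each $q\omega$ to $q\qi,q\qj,q\qk$, which are the corners of the triangle centered at $q\omega$ in the spherical cross-polytope with vertex set $Q$. So the graph is embedded. Label the vertices by
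\[u_0=1,\quad u_1=-\qi\omega,\quad v_0=-\qk\omega,\quad v_1=\qj,\qquad u_{j+2}=-\qk u_j,\quad v_{j+2}=-\qk v_j.\]
The neighbors of $u_1$ are $1,-\qk,\qj$, that is, $u_0,u_2,v_1$. The neighbors of $v_0$ are $1,\qi,-\qj$, that is, $u_0,v_3,v_5$. Multiplying on the left by powers of $-\qk$ shows that the graph is $P(8,3)$.

Let $G\le\SO(4)$ be the stabilizer of the vertex set. It preserves the graph and acts faithfully on it. It is transitive on vertices, since it contains $x\mapsto qx$ for $q\in Q$, and $x\mapsto x\omega$. It also contains the six rotations which fix $1$ and act on $\qi,\qj,\qk$ as $\sgn(\pi)\pi$ for a permutation $\pi$. Indeed, these are automorphisms of the quaternions which preserve $Q$ and send $\omega$ to $\pm\omega$. Hence $|G|\ge16\cdot6=|\Aut(P(8,3))|$.
\end{proof}

With Corollary~\ref{cor}(a), this proves Theorem~\ref{main}(2).

\section{The exceptional case $P(10,3)$}

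We identify $P(10,3)$ with the inclusion graph of the $2$- and $3$-element subsets of $\{1,\dots,5\}$. Explicitly, with entries modulo $5$,
\begin{align*}
u_{2j}&=\{j,j+1\},& u_{2j+1}&=\{j,j+1,j+2\},\\
v_{2j}&=\{j,j+1,j+3\},& v_{2j+1}&=\{j,j+2\}.
\end{align*}
We abbreviate $\{1,3\}$ to $13$, and so on. Take a regular $4$-simplex centered at $0\in\mathbb R^4$, place each subset at the barycenter of the corresponding face, and project radially to $S^3$. The graph lies in the barycentric subdivision, so we obtain an embedding $\Lambda$. The group $S_5$ acts by symmetries of the simplex, and $-I$ sends each subset to its complement. Comparing orders gives
\[\Aut(P(10,3))=\{\pm\pi:\pi\in S_5\}\le\mathrm O(4),\qquad\det(\pm\pi)=\sgn\pi.\]

\begin{theorem}
Every subgroup $H$ of $\Aut(P(10,3))$ is realizable.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor}(b), we need only rule out that every vertex has stabilizer of order $3$ in $H\cap\SO(4)$. The only subgroup of order $3$ fixing a $3$-element subset is generated by a $3$-cycle on that subset. So $H$ would contain all $3$-cycles, and hence $A_5$. But vertex stabilizers in $A_5$ have order $6$.
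\end{proof}

Let $S_3\times S_2$ be the stabilizer of $123$ in $S_5$, and put
\begin{align*}
D_3^*&=(S_3\times S_2)\cap A_5=\langle(123),(12)(45)\rangle,\\
D_6^*&=\{\sgn(\pi)\pi:\pi\in S_3\times S_2\}=D_3^*\times\langle-(45)\rangle,\\
D_4^*&=\langle(1234),-(13)\rangle.
\end{align*}

\begin{theorem}\label{desargues}
A subgroup of $\Aut(P(10,3))$ is positively realizable if and only if it is conjugate into $A_5\times\{\pm I\}$, $D_4^*$, or $D_6^*$.
\end{theorem}

\begin{proof}
Let $H$ be positively realizable. The transposition $(12)$ fixes $345$ and its three neighbors, and $-(1234)$ reverses the edge joining $13$ to $135$. So by Lemma~\ref{obstruct}(a) and (b), $H$ contains no transposition and no negative of a $4$-cycle.

Suppose that the image $\bar H$ of $H$ in $S_5$ is not contained in $A_5$. An odd permutation either is a $4$-cycle or has a transposition as its cube. Hence $\bar H$ contains a transposition or a $4$-cycle, and so $-I\notin H$. Thus $H=\{\chi(\pi)\pi:\pi\in\bar H\}$ for a character $\chi$ of $\bar H$ which is $-1$ on transpositions and $1$ on $4$-cycles. By the standard list of subgroups of $S_5$, up to conjugacy one of the following holds.
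\begin{itemize}
\item $\bar H$ is $S_4$ or $S_5$. This is impossible, as a $4$-cycle is a product of three transpositions.
\item $\bar H$ is $\Z_5\rtimes\Z_4$. This is impossible by Lemma~\ref{obstruct}(c).
\item $\bar H$ is $\langle(1234)\rangle$ or $\langle(1234),(13)\rangle$. Then $H\le D_4^*$.
\item $\bar H\le S_3\times S_2$. Then $\chi=-1$ on all odd elements, so $\chi=\sgn$ and $H\le D_6^*$.
\end{itemize}

For the converse, by Corollary~\ref{cor}(a) it is enough to place each of the three groups inside some $\TSG_+(\Gamma)$. For $A_5\times\{\pm I\}$ we take $\Gamma=\Lambda$. For the other two we use Lemma~\ref{extend}. Write $(A|A')$ for the edge joining $A$ to the complement of $A'$, where $A$ and $A'$ are disjoint pairs. An element $\pi$ reverses no edge. An element $-\pi$ fixes no vertex, and reverses $(A|A')$ exactly when $\pi$ interchanges $A$ and $A'$. In particular, $-\pi$ fixes no point if $\pi$ is a transposition or has order $6$.

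It follows that the singular set of $D_6^*$ is that of $D_3^*$, which consists of the six edges at $123$ and $45$. The transposition $(45)$ fixes these edges pointwise. So their embedding in $\Lambda$ is equivariant for the faithful representation $D_6^*\to\SO(4)$ which is the inclusion on $D_3^*$ and sends $-(45)$ to $-I$.

Finally, $D_4^*$ is generated by $a=(1234)$ and $c=-(12)(34)$. The elements $a^{\pm1}$, $-(13)$, and $-(24)$ fix no point. The fixed set of $a^2$ consists of $e=(13|24)$ and $ae=(24|13)$. The element $c$ fixes just the midpoints of $e$, $ae$, $(14|23)$, and $(23|14)$, and the remaining element is $aca^{-1}$. So the singular set consists of $e$, $ae$, and the four-point orbit of the midpoint $y$ of $(14|23)$. Let $D_4^*$ act on $S^3$ by
\[a(z,w)=(iz,-w),\qquad c(z,w)=(\bar z,\bar w).\]
Send $e$ to the arc $E$ from the proof of Theorem~\ref{minus}, and send $y$ to $(1,0)$. Both $e$ and $E$ are fixed pointwise by $a^2$ and reversed by $c$. Both $y$ and $(1,0)$ have stabilizer $\langle c\rangle$. So this extends to an equivariant embedding of the singular set.
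\end{proof}

Since $D_6^*\cong D_3^*\times\{\pm I\}\le A_5\times\{\pm I\}$, this proves Theorem~\ref{main}(3).

\section{The exceptional case $P(5,2)$}

The Petersen graph $P(5,2)$ is the disjointness graph of the $2$-element subsets of $\{1,\dots,5\}$, and its automorphism group is $S_5$. It has six pairs of disjoint $5$-cycles. As in \cite{C}, we use the theorem that in any embedding the sum of their six linking numbers is odd \cite{Sachs,NT}.

\begin{theorem}
A subgroup of $\Aut(P(5,2))$ is realizable if and only if it is conjugate into $B(5,2)\cong\Z_5\rtimes\Z_4$ or $D_3^*$. It is positively realizable if and only if it is conjugate into $D_5$ or $D_3^*$.
\end{theorem}

\begin{proof}
The stabilizer of one pair of $5$-cycles is $B(5,2)$. So $S_5$ permutes the six pairs as $\mathrm{PGL}(2,5)$ permutes the projective line, that is, sharply $3$-transitively. Any $\TSG(\Gamma)$ preserves the set of pairs with odd linking number, and hence preserves either a single pair or a set of three pairs. In the first case it is conjugate into $B(5,2)$. The stabilizer of a set of three is a copy of $S_3$, each of whose involutions fixes a pair. The involutions of $B(5,2)$ are squares, hence even. So this stabilizer is a subgroup of order $6$ in $A_5$, and is conjugate to $D_3^*$.

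The subgroups of $B(5,2)$ are covered by Theorem~\ref{main}(1), so it remains to treat $D_3^*$. Its elements of order $3$ fix only the vertex $45$. The involution $(12)(45)$ fixes the edge from $45$ to $12$ and the midpoints of two other edges. Let $D_3^*$ act on $S^3=\mathbb R^3\cup\{\infty\}$ as the rotation group of a triangular prism centered at $0$. Put $45$ at $0$, and put that edge and the two midpoints disjointly on a ray of the axis of $(12)(45)$. Their translates give an equivariant embedding of the singular set. Apply Lemma~\ref{extend} and Corollary~\ref{cor}(a).
\end{proof}

This proves Theorem~\ref{main}(4).

\section{Conclusion}

The table lists the maximal subgroups of each kind, up to conjugacy in the automorphism group. In every row, the groups that occur are exactly the subgroups of those listed and their conjugates. The first three rows refer to non-exceptional pairs.

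\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Graph & Positively realizable & Realizable\\ \hline
$k^2\not\equiv-1\pmod n$ & $\Aut$ & $\Aut$\\ \hline
$k^2\equiv-1\pmod n$, $n$ odd & $D_n$ & $\Aut$\\ \hline
$k^2\equiv-1\pmod n$, $n$ even & $D_n$, $\langle\rho\alpha\rangle$ & $\Aut$\\ \hline
$P(4,1)$, $P(8,3)$, $P(10,2)$ & $\Aut$ & $\Aut$\\ \hline
$P(10,3)$ & $A_5\times\Z_2$, $D_4^*$, $D_6^*$ & $\Aut$\\ \hline
$P(5,2)$ & $D_5$, $D_3^*$ & $\Z_5\rtimes\Z_4$, $D_3^*$\\ \hline
\end{tabular}
\end{center}

\medskip
For $P(12,5)$ and $P(24,5)$, Theorem~\ref{main}(1) covers the subgroups of $B(n,k)$. As in \cite{A}, the other subgroups for these two graphs are not treated here.

\end{document}
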